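# Many-body tunneling rate of a collapsing Bose–Einstein condensate: exact exponent and prefactor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tunneling decay of an attractive Bose–Einstein condensate is derived from the many-body Schrödinger equation for $N$ atoms in any fixed number of modes. Under conditions that involve only the mean-field problem, the rate is proved to have the form $R=\mathcal C\sqrt N e^{-NS}[1+o(1)]$ at a fixed interaction strength, which need not be near the critical value. The exponent is the minimum of an action over real orbitals. The prefactor includes the fluctuations of all modes and is obtained explicitly.

## I. Introduction

A cloud of mutually attracting particles lowers its energy by contracting, and only some form of pressure can hold it up. In a trapped Bose–Einstein condensate this pressure comes from zero-point motion, which supports a metastable state up to a critical strength of attraction [1]. The resulting limit on the atom number was observed with $^7$Li [2], and the collapse beyond it was followed in time with $^{85}$Rb [3]. Below the critical strength the condensate is stable according to the Gross–Pitaevskii (GP) equation, but the many-body state can tunnel through the barrier.

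The rate was first estimated from overlap integrals [4,5] and from the motion of a collective coordinate [6–8]. Freire and Arovas [9] and Skalski [10] computed the bounce solution of the imaginary-time GP equation, and Skalski expressed it as a minimum principle for the density. These calculations assume the instanton formula [11]. The prefactor has been taken from one-dimensional models, and the fluctuations transverse to the bounce are omitted even in the accurate calculation of Marquardt *et al.* [12]. Saito [13] integrated the many-body equation for a few dozen atoms in six modes, removing the collapsed component with an absorbing term. He found a rate that falls exponentially with $N$ and is insensitive to the absorber. Rigorous formulas for tunneling widths exist for Schrödinger operators $-h^2\Delta+V$ [14,15], but the multimode boson Hamiltonian is not of that form.

In the present paper, the large-$N$ rate is determined for the model of Ref. [13] with any number of modes. Matching upper and lower bounds give the exponent. For a smooth, strong absorber the complete prefactor is also obtained. To my knowledge, neither a proof of the exponent for this model nor the multimode prefactor has been given before.

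The derivation starts from the known stochastic representation of imaginary-time evolution by product states [16], which is free of the sign problem for attraction [17]. The new step is to stop the stochastic process where it leaves the barrier. This produces an approximate eigenstate whose error is a *positive* mixture of product states. Positivity excludes the cancellations that would otherwise prevent a lower bound on the rate.

Section II states the model and the conditions and constructs the metastable state. Section III derives the rate. Section IV gives the conclusions.

## II. Formulation and analytical methods

Use oscillator units, and expand the field in $M\ge2$ real, analytic, orthonormal functions $\phi_j(\mathbf r)$. The Hamiltonian is

$$
\hat H=\sum_{jk}K_{jk}\hat a_j^\dagger\hat a_k-\frac{\lambda_N}{2(N-1)}\sum_{jklm}I_{jklm}\hat a_j^\dagger\hat a_k^\dagger\hat a_l\hat a_m , \tag{1}
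$$

where $K$ is the real symmetric one-body matrix, $I_{jklm}=\int\phi_j\phi_k\phi_l\phi_m\,d\mathbf r$, and $\lambda_N=4\pi|a|(N-1)=|g|$ for scattering length $a<0$. The limit $N\to\infty$ is taken with a fixed basis and

$$\lambda_N=\lambda(1+\theta/N),\qquad 0\le\theta\le1 .$$

The offset $\theta$ is of the same size as the difference between $N$ and $N-1$ in the definition of $g$. The letters $c$ and $C$ denote positive constants independent of $N$.

The collapsed component is removed by using

$$
\hat H_{\rm eff}=\hat H-iL\hat\Pi,\qquad \hat\Pi=w(\hat A/N),\qquad \hat A=\sum_{jk}A_{jk}\hat a_j^\dagger\hat a_k . \tag{2}
$$

Here $A$ is real symmetric and $1\le L\le N$. The function $w$ is nondecreasing, with $w(x)=0$ for $x\le\kappa$ and $0<w(x)\le1$ for $x>\kappa$. In Ref. [13], $A$ is the diagonal part of $K$, $w$ is a step function, and $L\sim10$.

A unit vector $z\in\mathbb C^M$ represents the orbital $z(\mathbf r)=\sum_jz_j\phi_j(\mathbf r)$. The state with all atoms in this orbital is written $|z\rangle$, so that $\langle z|z'\rangle=(\bar z\cdot z')^N$. The GP equation is $i\dot z=\partial E/\partial\bar z$, with

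$$
E(z)=\bar z\cdot Kz-\frac\lambda2\int|z|^4d\mathbf r . \tag{3}
$$

The absorbing region is $\mathcal A=\{z:\bar z\cdot Az>\kappa\}$.

Real orbitals are denoted by $y$. On the real unit sphere put $F(y)=\frac12\nabla E(y)$ and $D_{jk}(y)=\sum_{lm}I_{jklm}y_ly_m$. The matrix $D$ is positive definite, since $p\cdot Dp=\int p^2y^2d\mathbf r$. Its compression to the tangent space is $D_\perp$.

Let the metastable orbital $y_0$ be a nondegenerate local minimum of $E$ on this sphere, and put $E_0=E(y_0)$. The Hessian in the imaginary directions exceeds that in the real directions by $4\lambda D_\perp$, so $y_0$ is also a minimum among complex orbitals, up to a phase. The orbitals with energy $E_0$ that are not proportional to $y_0$ will be called the *outer shell*. Its real points form the set $\Sigma$.

Assign to a path on the real sphere the action

$$
\mathcal S=\int\Big[E(y)-E_0+\frac1{2\lambda}(\dot y+F)\cdot D_\perp^{-1}(\dot y+F)\Big]dt . \tag{4}
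$$

Let $W(y)$ be the infimum of $\mathcal S$ over paths of any duration from $y_0$ to $y$ along which $E\ge E_0$. Define

$$d=\min_\Sigma W,\qquad \mathcal V=\{W\le d\},\qquad X=\mathcal V\cap\Sigma .$$

Thus $\mathcal V$ is the region explored in tunneling, and $X$ is the set of optimal exit points. The overlap of $|y\rangle$ with the absorber is controlled by the exponential Markov inequality,

$$
\big\|\mathbf 1(\hat A>N\kappa)|y\rangle\big\|\le e^{-N\gamma(y)},\qquad
\gamma(y)=\tfrac12\sup_{t\ge0}\big[t\kappa-\ln(y\cdot e^{tA}y)\big]. \tag{5}
$$

The following conditions are assumed.

**(A)** The set $\Sigma$ is nonempty, $F\ne0$ on $\Sigma$, and $y\cdot y_0>0$ on $\mathcal V$.

**(B)** The absorber lies beyond the barrier, meaning that $W+\gamma>d$ on $\mathcal V$. The GP trajectory from each point of $X$ enters $\mathcal A$.

**(C)** At least one of the following holds.

- **(C1)** Every GP trajectory on the outer shell enters $\mathcal A$.
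- **(C2)** Every orbital on the outer shell is more compressed than $y_0$, that is, $\int|z|^4>\int y_0^4$.

Under (C1) the results hold for every $\theta$, including $\theta=0$. Under (C2) they hold for almost every $\theta$, the exceptions coming from accidental degeneracies with levels of the outer shell.

*Stochastic representation.* For real $y$, the operator $\hat a_j^\dagger\hat a_k$ acts on $|y\rangle$ as $y_k\partial_j$. Hence

$$
\hat H|y\rangle=\mathcal H|y\rangle,\qquad
\mathcal H=(Ky)\cdot\nabla-\frac{\lambda_N}{2(N-1)}\sum_{jk}D_{jk}(y)\partial_j\partial_k . \tag{6}
$$

Apply $\mathcal H$ to $|y|^Nf(y/|y|)$ and set $|y|=1$. The result is $(-\mathcal L+U)f$, where $U=NE(y)+O(1)$. The operator $\mathcal L$ generates a diffusion on the sphere with drift $-F+O(1/N)$ and covariance $(\lambda/N)D_\perp[1+O(1/N)]$.

Choose a smooth connected domain $\Omega\subset\{E>E_0\}\cup\{y_0\}$ that contains $\mathcal V\setminus X$. Its closure is taken inside the hemisphere $y\cdot y_0>0$, and its boundary coincides with $\Sigma$ near $X$. Then $W>d$ on $\partial\Omega\setminus X$.

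Let $\mu>0$ be the principal Dirichlet eigenfunction of the adjoint $\mathcal H^\dagger$ in $\Omega$, with eigenvalue $E_*$ and $\int\mu=1$. Green's formula gives

$$
\int_\Omega\mu\,(\mathcal H-E_*)f\,dy=-\int_{\partial\Omega}f\,d\nu , \tag{7}
$$

where the exit flux $\nu$ is a positive measure. Its total mass is denoted by $J$. Equations (6) and (7) yield the exact identity

$$
(\hat H-E_*)\Psi=-s,\qquad \Psi=\int_\Omega|y\rangle\,\mu(y)\,dy,\qquad s=\int_{\partial\Omega}|y\rangle\,d\nu(y). \tag{8}
$$

**Lemma 1.**

1. $E_*=NE_0+O(1)$.
2. For closed $Y\subset\bar\Omega$, $\ \limsup N^{-1}\ln[\mu(Y)+\nu(Y)]\le-\min_YW$.
3. $J=e^{-N[d+o(1)]}$.
4. $\int N|y-y_0|^2\mu\,dy\le C$.

*Proof.* The lower bound in item 1 follows from $U\ge NE_0-C$. For the upper bound, shrink $\Omega$ to a ball of radius $N^{-1/2}$ about $y_0$, which raises the eigenvalue. After rescaling the ball, $\mathcal H-NE_0$ is uniformly elliptic with bounded coefficients.

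For item 2, use $\frac1{2\lambda}v\cdot D_\perp^{-1}v\ge p\cdot v-\frac\lambda2p\cdot Dp$ with $p=2\delta F$ and a small $\delta>0$. The integrand of Eq. (4) is then at least

$$
\delta\,\frac{dE}{dt}+(E-E_0)+\delta|F|^2 . \tag{9}
$$

It follows that $W\ge\delta(E-E_0)$ and that $W>0$ except at $y_0$. It also follows that a path in $\bar\Omega$ with bounded action and long duration must pass close to $y_0$.

Start the diffusion $Y_t$ with distribution $\mu$. Let $\tau$ be its exit time from $\Omega$, and put $e_t=\exp[-\int_0^t(U-E_*)]$. For every $T\ge0$ the Feynman–Kac formula gives

$$
\int f\mu\,dy=\mathbb E[f(Y_T)e_T;\,\tau>T],\qquad
\int f\,d\nu=\mathbb E[f(Y_\tau)e_\tau;\,T<\tau\le T+1]. \tag{10}
$$

On a fixed time interval, the Freidlin–Wentzell theorem [18] gives a large-deviation principle for $Y_t$, uniformly in the starting point. Its speed is $N$ and its rate function is the quadratic term of Eq. (4). The weight $e_t$ supplies the term $E-E_0$.

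The limit superior in item 2 is therefore at most minus the least action of paths in $\bar\Omega$ that last at least a time $T$ and end in $Y$. As $T\to\infty$ such paths pass arbitrarily close to $y_0$, which proves item 2.

The upper bound in item 3 is a special case. For the lower bound, take a nearly minimizing path to $\Sigma$ and prolong it slightly into the region $E<E_0$. By item 2, at least half of $\mu$ lies in any fixed ball about $y_0$ for large $N$. Every trajectory in a thin tube around the chosen path leaves $\Omega$. The large-deviation lower bound and Eq. (10), summed over unit time intervals, then give item 3.

Finally, $f=1$ in Eq. (7) gives $\int N(E-E_0)\mu\le C$. Together with item 2 this proves item 4. ∎

*The metastable level.* Let $\hat{\mathcal N}$ count the atoms outside $y_0$. Let $\hat H_{\rm w}$ be the compression of $\hat H$ to $\hat{\mathcal N}\le\eta N$, with a small fixed $\eta$. The Bogoliubov expansion [19] writes $\hat H-NE_0$ as a quadratic Hamiltonian $\hat H_{\rm B}\ge c\hat{\mathcal N}-C$ plus a remainder bounded by $CN^{-1/2}(\hat{\mathcal N}+1)^{3/2}$.

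For small $\eta$, the min–max principle shows that the low-lying spectrum of $\hat H_{\rm w}-NE_0$ converges to that of $\hat H_{\rm B}$. Hence $\hat H_{\rm w}$ has a ground state $\Phi$, of energy $E_{\rm w}$, with a gap of at least $c$. This state converges to the real squeezed vacuum of $\hat H_{\rm B}$.

Consequently $\langle\Phi|y\rangle$ tends to a positive Gaussian function of $\sqrt N(y-y_0)$, and item 4 of Lemma 1 gives $\langle\Phi|\Psi\rangle\ge c$. From now on $\mu$ and $\nu$ are divided by $\|\Psi\|$. This changes them by a bounded factor and normalizes $\Psi$.

By item 2 and Eq. (8), $\Psi$ is an approximate eigenvector of $\hat H_{\rm w}$ with exponentially small error. The gap then gives the first line of

$$
\begin{gathered}
E_*=E_{\rm w}+O(e^{-cN}),\qquad \Psi=\Phi+O(e^{-cN}),\\
|\langle\Psi|s\rangle|+\|\hat\Pi^{1/2}\Psi\|=O(e^{-cN}J).
\end{gathered}\tag{11}
$$

In the second line, the first term is small because $\partial\Omega$ stays away from $\pm y_0$. The second term is bounded by $\int e^{-N\gamma}\mu$, to which condition (B) and Lemma 1 apply.

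Put $P=1-|\Psi\rangle\langle\Psi|$, and let $G(\zeta)=[P(\hat H_{\rm eff}-\zeta)P]^{-1}$ on the range of $P$.

**Lemma 2.** For all large $N$, $\|G(E_*)\|\le N^C$.

*Proof.* Associate with a normalized state $v$ the probability density proportional to $|\langle z|v\rangle|^2$. Along a subsequence these densities converge to a measure that gives the limiting expectation values of normal-ordered, number-conserving polynomials in $\hat a_j/\sqrt N$ and their adjoints. If $(\hat H-NE_0)v=O(1)$, this measure is supported on $E=E_0$.

In that case $v$ can be localized in the well. Let $v_1=f(\hat{\mathcal N}/N)v$, where $f$ is smooth, equals one near zero, and vanishes above $\eta/2$. The commutator $[\hat H,f]$ is bounded and is supported where the limit measure vanishes. Therefore $[\hat H,f]v\to0$.

Suppose that (C1) holds and that $\|G(E_*)\|>N^2$ along a subsequence. Then there are normalized $v=Pv$ with $\|(\hat H_{\rm eff}-E_*)v\|=O(N^{-2})$. Taking the imaginary part of the expectation value gives $L\langle v|\hat\Pi|v\rangle=O(N^{-2})$, and hence $(\hat H-E_*)v\to0$.

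Commutators with $\hat H$ tend to Poisson brackets, so the limit measure is invariant under the GP flow. It gives no weight to $\mathcal A$, so by (C1) it is concentrated at $y_0$. Thus $\|v_1\|\to1$, $(\hat H_{\rm w}-E_{\rm w})v_1\to0$, and $\langle\Phi|v_1\rangle\to0$. This contradicts the gap.

Suppose next that (C2) holds. The argument is a level count of Wegner's type [20]. Put $\hat H'=\hat H+|y_0\rangle\langle y_0|$. The gap and the bound $\langle\Phi|y_0\rangle\ge c$ imply

$$\hat H_{\rm w}+|y_0\rangle\langle y_0|\ge E_{\rm w}+2\Delta$$

for some fixed $\Delta>0$. For an eigenvector of $\hat H'$ with energy $E'$ within $\Delta$ of $E_{\rm w}$, it follows that $v_1\to0$. Its limit measure therefore lies on the outer shell, and the Hellmann–Feynman theorem gives

$$
\frac{d(E'-E_{\rm w})}{d\theta}=-\frac\lambda2\Big[\Big\langle\int|z|^4\Big\rangle-\int y_0^4\Big]+o(1)\le-c .
$$

Each eigenvalue branch thus satisfies $|E'-E_{\rm w}|\le N^{-M-1}$ only on an interval of $\theta$ of length $O(N^{-M-1})$. There are at most $(N+1)^{M-1}$ branches, so the excluded set has measure $O(N^{-2})$. By the Borel–Cantelli lemma, almost every $\theta$ is excluded for only finitely many $N$.

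For the remaining $N$, rank-one interlacing shows that $\hat H$ has at most one eigenvalue in this energy window. That eigenvalue is accounted for by $\Psi$, so $P\hat HP$ has none within $N^{-M-1}/2$ of $E_*$. If $v=G(E_*)f$, then $L\langle v|\hat\Pi|v\rangle\le\|f\|\|v\|$. Hence

$$\tfrac12N^{-M-1}\|v\|\le\|f\|+(L\|f\|\|v\|)^{1/2},$$

which proves the bound. ∎

*The outgoing wave.* Let $z(t)$ solve the GP equation, and let $\hat{\mathcal N}_t$ count the atoms outside $z(t)$. For bounded times,

$$
\|(\hat{\mathcal N}_t+1)^ke^{-i(t-t')\hat H}v\|\le C_k\|(\hat{\mathcal N}_{t'}+1)^kv\| . \tag{12}
$$

This standard estimate [21] follows here from Gronwall's inequality. In the frame moving with $z(t)$, the generator changes $\hat{\mathcal N}_t$ by at most two, and its number-changing part is bounded by $C(\hat{\mathcal N}_t+1)$.

Consider a trajectory starting at $\chi\in X$. It obeys $z(-t)=\bar z(t)$. If it becomes real again, up to a phase, at time $t_1$, then the whole orbit consists of the arc $0\le t\le t_1$ and its conjugate. By (B), it therefore lies in $\mathcal A$ at some times $\pm T$ *before* it becomes real again.

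By continuity, finitely many values of $T$ serve for all $\chi$ in a neighborhood $X'$ of $X$ in $\Sigma$. Restricting $\nu$ to $X'$ changes $s$ by only $O(e^{-cN}J)$, and this restriction is understood below. Choose an even cutoff $\rho_\chi(t)$ that equals one near $t=0$. It falls to zero in short intervals about $\pm T$, during which $z(t)$ is well inside $\mathcal A$.

On the support of $\rho_\chi$, one has $1-|y\cdot z(t)|^2\ge c(t^2+|y-\chi|^2)$ for $y\in X'$. Put $\xi=\sqrt N(y-\chi)$ and $\sigma=\sqrt Nt$. Equation (12) bounds $|\langle y|e^{-it\hat H}|\chi\rangle|$ by $C_k(1+|\xi|+|\sigma|)^{-k}$ for every $k$.

For bounded $\xi$ and $\sigma$, expand about $\chi$. The state $|y\rangle$ tends to the coherent state of amplitude $\xi$, and $(\hat H-E_*)/\sqrt N$ tends to $F\cdot(\hat a+\hat a^\dagger)$. Since $\xi$ becomes tangent to $\Sigma$, it becomes orthogonal to $F$. Therefore

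$$
\langle y|e^{-it(\hat H-E_*)}|\chi\rangle=e^{-|\xi|^2/2-\sigma^2|F(\chi)|^2/2}+o(1)\,(1+|\xi|+|\sigma|)^{-k}. \tag{13}
$$

Integration gives

$$
\begin{gathered}
\iint d\nu(y)\,d\nu(\chi)\int\rho_\chi(t)\langle y|e^{-it(\hat H-E_*)}|\chi\rangle\,dt=[1+o(1)]\,\mathcal J,\\
\mathcal J=\sqrt{\frac{2\pi}N}\iint\frac{(y\cdot\chi)^N}{|F(\chi)|}\,d\nu(y)\,d\nu(\chi)\ \ge\ N^{-C}J^2 .
\end{gathered}\tag{14}
$$

To check the error, divide $X'$ into cells of diameter $N^{-1/2}$ with masses $\nu_i$. Positivity gives $\sqrt N\mathcal J\ge c\sum_i\nu_i^2\ge cN^{-M}J^2$. The error in Eq. (13) contributes only $o(1)N^{-1/2}\sum_i\nu_i^2$.

## III. Analytical results

The first result applies to every absorber of the form (2), including that of Ref. [13].

**Theorem 1.** Assume (A)–(C). For a suitable $C$ and all large $N$, $\hat H_{\rm eff}$ has exactly one eigenvalue $\zeta$ within $N^{-C}$ of $E_{\rm w}$. The rate $R=-2\,\mathrm{Im}\,\zeta$ governs the decay, uniformly for $t\ge0$:

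$$
\begin{aligned}
\|e^{-it\hat H_{\rm eff}}\Phi\|^2&=e^{-Rt}+O(e^{-cN}),\\
|\langle\Phi|e^{-it\hat H_{\rm eff}}|y_0\rangle|^2&=|\langle\Phi|y_0\rangle|^2e^{-Rt}+O(e^{-cN}).
\end{aligned}\tag{15}
$$

Its exponent is

$$
\lim_{N\to\infty}\Big(-\frac1N\ln R\Big)=2d . \tag{16}
$$

*Proof.* In the Fock basis $\hat H_{\rm eff}$ is a complex symmetric matrix, and $\Psi$ and $s$ are real. Put $r=(\hat H_{\rm eff}-E_*)\Psi$. By Eqs. (8) and (11), $Pr=-s+O(e^{-cN}J)$. Eliminating the range of $P$ turns the eigenvalue equation into

$$
\zeta=E_*+\langle\Psi|r\rangle-(Pr)^{\mathsf T}G(\zeta)Pr . \tag{17}
$$

By Lemma 2, $G(\zeta)$ is polynomially bounded in a disk of radius $N^{-C}$. The last two terms are exponentially small there, so Rouché's theorem gives exactly one solution.

The right eigenvector is $\Psi-G(\zeta)Pr=\Phi+O(e^{-cN})$, and the left eigenvector is its transpose. Equation (15) follows because $e^{-it\hat H_{\rm eff}}$ is a contraction.

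Put $u=G(E_*)Ps$. Since $\mathrm{Im}\langle\Psi|r\rangle=-L\langle\Psi|\hat\Pi|\Psi\rangle$, Eqs. (11) and (17) give

$$
\begin{gathered}
R=2\,\mathrm{Im}(s^{\mathsf T}u)+O(e^{-cN}J^2)=2L\langle u|\hat\Pi|u\rangle+O(e^{-cN}J^2),\\
(\hat H_{\rm eff}-E_*)u=s+O(e^{-cN}J),\qquad\|u\|\le N^CJ .
\end{gathered}\tag{18}
$$

In particular, $R\le N^CJ^2$.

For the lower bound, use the test vector

$$
f=\int d\nu(\chi)\int\rho_\chi(t)\,e^{-it(\hat H-E_*)}|\chi\rangle\,dt .
$$

Equation (14) gives $|\langle f|s\rangle|\ge N^{-C}J^2$. Integration by parts shows that $(\hat H-E_*)f$ is the same integral with $\rho_\chi$ replaced by $-i\dot\rho_\chi$. By Eq. (12), this vector lies in a spectral subspace where $\hat\Pi\ge c$, up to $O(N^{-\infty})J$. Both vectors have norm $O(J)$. Pairing the second line of Eq. (18) with $f$ gives

$$
N^{-C}J^2\le C(1+L)J\,\|\hat\Pi^{1/2}u\|+O(N^{-\infty})J^2 .
$$

Thus $R\ge N^{-C}J^2$ with a larger $C$. Item 3 of Lemma 1 completes the proof. ∎

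Equation (16) identifies the limiting slope of $\ln R$ against $N$ that was sought in Ref. [13]. The slope is independent of $L$, $w$, $A$ and $\kappa$ as long as the conditions hold. Since $d$ is a minimum, every trial path in Eq. (4) gives a rigorous lower bound on the rate at exponential order.

For the prefactor, the absorber should neither reflect the outgoing wave nor let it return. An explicit formula also requires the usual nondegeneracy of the tunneling path.

**(D)** There is one exit point $\chi$, reached by one minimizing path $y(t)$, $-\infty<t\le0$. The function $W$ is smooth in a neighborhood, within $\bar\Omega$, of the closure of this path. The Hessian $Q_\Sigma$ of $W|_\Sigma$ at $\chi$ is positive definite.

Let $Q$ be the Hessian of $W$ at $y_0$. It is positive definite because $W\ge\delta(E-E_0)$. In $\mathbb R^M$ define

$$\alpha(y)=\ln|y|+W(y/|y|),\qquad q=\nabla\alpha,\qquad \Lambda_{jk}=\sum_lI_{jkll},$$

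and on the unit sphere define

$$
h(y)=M\,y\cdot(\lambda Dq-Ky)-\frac\lambda2\mathrm{tr}(D\nabla^2\alpha)-2\lambda\,q\cdot\Lambda y+\frac\lambda2(1+\theta)\,q\cdot Dq . \tag{19}
$$

**Theorem 2.** Assume (A)–(C), and let $w$ be smooth and $L=N^\beta$ with $0<\beta<1/2$. Then $R=[1+o(1)]\mathcal J$. If (D) also holds, then

$$
R=[1+o(1)]\sqrt{\frac N{2\pi}}\;|F(\chi)|\;b_\chi^2\left[\frac{\det Q(Q+2)}{\det Q_\Sigma(Q_\Sigma+2)}\right]^{1/2}e^{-2Nd}, \tag{20}
$$

where

$$\ln b_\chi=\int_{-\infty}^0[h(y(t))-h(y_0)]\,dt .$$

*Proof.* Along a trajectory from $\chi\in X'$, put $w_t=w(\bar z\cdot Az)$ and $\hat B_t=\hat A/N-\bar z\cdot Az$. Then

$$\|(\hat{\mathcal N}_t+1)^k\hat B_tv\|\le C_kN^{-1/2}\|(\hat{\mathcal N}_t+1)^{k+1}v\|.$$

Replace $\hat\Pi-w_t$ by its Taylor polynomial in $\hat B_t$, and expand the evolution in this polynomial to a finite order. By Eq. (12), each factor costs $LN^{-1/2}=N^{\beta-1/2}$. Taking both orders high makes the residual smaller than any prescribed power of $1/N$. The error is equally small because the evolution is a contraction.

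To this accuracy, $e^{-it\hat H_{\rm eff}}|\chi\rangle$ equals $\exp(-L\int_0^tw_{t'}dt')$ times a packet with bounded moments of $\hat{\mathcal N}_t$. At short times it is the undamped packet, since (B) places $\chi$ outside $\bar{\mathcal A}$. After the trajectory has entered $\mathcal A$, it is $O(N^{-\infty})$.

For a fixed time $T_1$ larger than all the entry times, Eq. (18) and the symmetry of $\hat H_{\rm eff}$ give

$$
s^{\mathsf T}u=i\int_0^{T_1}s^{\mathsf T}e^{-it(\hat H_{\rm eff}-E_*)}s\,dt+\big(e^{-iT_1(\hat H_{\rm eff}-E_*)}s\big)^{\mathsf T}u+O(e^{-cN}J^2).
$$

The second term is $O(N^{-\infty})J^2$. Twice the imaginary part of the first is evaluated by Eqs. (13) and (14). This proves $R=[1+o(1)]\mathcal J$.

It remains to find the flux under (D). As a minimal action, $W$ obeys the Hamilton–Jacobi equation of Eq. (4),

$$
\frac\lambda2\nabla W\cdot D\nabla W-F\cdot\nabla W=E-E_0,
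\quad\text{equivalently}\quad q\cdot Ky-\frac\lambda2q\cdot Dq=E_0 . \tag{21}
$$

The minimizing paths have velocity $v=\lambda D_\perp\nabla W-F$.

At $\chi$ the vector $\nabla W$ is normal to $\Sigma$, and Eq. (21) has two roots. The nonzero root gives $v\cdot F>0$, so the path would arrive from the region $E<E_0$. Hence $\nabla W(\chi)=0$ and $v(\chi)=-F(\chi)$.

Equation (21) also gives $v\cdot\nabla W=E-E_0+\frac\lambda2\nabla W\cdot D\nabla W$. For small $\delta'>0$, the function $\ell=W-\delta'(E-E_0)$ therefore satisfies $v\cdot\nabla\ell\ge c\ell$ in a tube around the path. Near $y_0$ it is comparable to $|y-y_0|^2$. The flow of $-v$ thus converges exponentially to $y_0$.

In the tube, define $\ln b(y)$ as the integral of $h-h(y_0)$ along the flow line of $v$ from $y_0$ to $y$. This is a smooth function with $b(\chi)=b_\chi$. Put

$$
\mu_0=C_N\,b\,e^{-NW},\qquad C_N^2=(N/2\pi)^{M-1}\sqrt{\det Q(Q+2)} . \tag{22}
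$$

For a density extended to $\mathbb R^M$ with degree of homogeneity $-N-M$, the adjoint of Eq. (6) is

$$
\mathcal H^\dagger\mu=-\nabla\cdot(Ky\,\mu)-\frac{\lambda_N}{2(N-1)}\sum_{jk}\partial_j\partial_k(D_{jk}\mu).
$$

Substitute $\mu_0\propto be^{-N\alpha}$, with $b$ of degree $-M$, and use $\sum_k\partial_kD_{jk}=2(\Lambda y)_j$. The terms of order $N$ give Eq. (21). The terms of order one give $v\cdot\nabla\ln b-h-\mathrm{tr}K$. Hence

$$\mathcal H^\dagger\mu_0=[E_1+O(1/N)]\mu_0,\qquad E_1=NE_0-h(y_0)-\mathrm{tr}K .$$

Cut off near $y_0$, the density $\mu_0$ defines an approximate eigenvector of $\hat H_{\rm w}$ with error $O(1/N)$ and nonvanishing overlap with $\Phi$. Therefore $E_1=E_*+O(1/N)$. The ratio $\varrho=\mu/\mu_0$ then satisfies

$$
\mathcal M\varrho=O(1/N)\,\varrho , \tag{23}
$$

where $\mathcal M$ generates a diffusion with the same covariance as $\mathcal L$ and with drift $-v+O(1/N)$.

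First consider the variable $\sqrt N(y-y_0)$. Harnack's inequality and interior estimates show that $\varrho$ has locally uniform limits along subsequences. Each limit is a nonnegative harmonic function of a recurrent Ornstein–Uhlenbeck process, and is therefore constant. By item 4 of Lemma 1, the normalization $\|\Psi\|=1$ fixes this constant. The value of $C_N$ in Eq. (22) makes it one, in view of

$$
\iint_{\mathbb R^n\times\mathbb R^n}e^{-(|\xi-\xi'|^2+\xi\cdot Q\xi+\xi'\cdot Q\xi')/2}d\xi\,d\xi'=\frac{(2\pi)^n}{\sqrt{\det Q(Q+2)}} . \tag{24}
$$

Next start the diffusion of Eq. (23) at a point $y$ of a thinner tube. Stop it at the time $\tau$ when it reaches $|y-y_0|=C/\sqrt N$, the side of the tube, or $\Sigma$. For large $C$ one has $\mathcal M\ell\le-c\ell$ before this time, so $\mathbb Ee^{c\tau}\le C'N$. The weight in

$$\varrho(y)=\mathbb E\big[\varrho(Y_\tau)e^{O(\tau/N)}\big]$$

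therefore tends to one in mean square.

Exit through the side has probability $O(e^{-cN})$, since it requires a finite departure from a stable flow [18]. Item 2 of Lemma 1 and the local maximum principle on balls of radius $1/N$ give $\varrho\le e^{o(N)}$, so these exits are negligible.

Near $\Sigma$, where $\varrho=0$, the drift points into $\Omega$. From a distance $x$, the probability of reaching $\Sigma$ is thus $O(e^{-cNx}+e^{-cN})$. It follows that $\varrho$ is bounded in the thinner tube, and that $\varrho\to1$ wherever $Nx\to\infty$.

Finally, insert $f=f_1(\xi)f_2(N^{3/4}x)$ in Eq. (7). Here $\xi$ is $\sqrt N$ times the coordinate along $\Sigma$ measured from $\chi$, the functions $f_1$ and $f_2$ are smooth with compact support, and $f_2(0)=1$. The leading contribution comes from the drift term $F\cdot\nabla f_2$. All other terms are smaller by a factor $O(N^{-1/4})$. Since $\nabla W(\chi)=0$, the flux converges weakly, on the scale of $\xi$, to

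$$
d\nu\simeq C_N\,b_\chi\,|F(\chi)|\,e^{-Nd}\,e^{-\xi\cdot Q_\Sigma\xi/2}\,d\Sigma . \tag{25}
$$

Translates of $f_1$ and the boundedness of $\varrho$ give a Gaussian bound on the tails near $\chi$. Lemma 1 controls the rest of the boundary. Substituting Eq. (25) into $\mathcal J$ and using Eq. (24) with $n=M-2$ gives Eq. (20). ∎

Up to a time-dependent normalization, $y(t)$ and $q(t)$ are the two fields of the imaginary-time GP equation. They coincide at $\chi$, so the minimizing path is half of a bounce, and $2d=2\int q\cdot dy$ is the bounce action of Refs. [9,10] in the $M$-mode space. The Hessians in Eqs. (19) and (20) follow from the equations linearized about this bounce. The prefactor is therefore fixed by ordinary differential equations whose size does not depend on $N$. It contains the transverse fluctuations left out in Refs. [10,12].

Some of the conditions hold automatically near the critical strength $\lambda_{\rm c}$, where $y_0$ merges with a saddle point in an ordinary fold. Equations (4) and (9) bound $\int|F|^2dt$ and $\int|\dot y|^2dt$ by a multiple of the action. Leaving a fixed small neighborhood of $y_0$ therefore costs a fixed action, whereas $d\to0$. Thus $\mathcal V$ shrinks to the fold point. The hemisphere condition in (A) and the first part of (B) then hold for every absorber that stays away from that point.

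The case $M=2$ provides an example and a check. Suppose that at $\lambda_{\rm c}$ the energy level through the fold point is a single closed curve with no other stationary point, as for a tilted two-site model. Suppose also that the absorber cuts this curve and stays away from the fold point. Then (A), (B), (C1) and (D) all hold for $\lambda$ slightly below $\lambda_{\rm c}$.

Let $x$ be the angle from $y_0$, let $x_{\rm t}$ be the exit point, and put $B=\lambda D_\perp$. Equation (21) gives

$$
d=\int_0^{x_{\rm t}}\frac{F+\sqrt{F^2+2B(E-E_0)}}{B}\,dx . \tag{26}
$$

Near the fold, $E-E_0\simeq kx^2(1-x/x_{\rm t})$, with $k$ and $x_{\rm t}$ proportional to $(1-\lambda/\lambda_{\rm c})^{1/2}$. The oscillation frequency is $\omega_0\simeq\sqrt{2Bk}$, the Hessian is $Q\simeq\omega_0/B$, and the path is $x\simeq x_{\rm t}\,\mathrm{sech}^2(\omega_0t/2)$.

The leading part of $h-h(y_0)$ is $-(\partial_xv-\omega_0)/2$, which gives $b_\chi^2\simeq4\omega_0x_{\rm t}/|F(\chi)|$. With $N\to\infty$ taken first, Eq. (20) reduces to

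$$
R\simeq\omega_0\sqrt{\frac{30NS}\pi}\,e^{-NS},\qquad S=2d\simeq\frac{8\omega_0x_{\rm t}^2}{15B}\propto\Big(1-\frac\lambda{\lambda_{\rm c}}\Big)^{5/4}. \tag{27}
$$

This is the known rate for a cubic well [22], including its numerical constant, with the power $5/4$ of Refs. [7,8].

## IV. Conclusions

The tunneling rate of an attractive condensate has been derived from the multimode many-body Hamiltonian, without assuming the instanton formula. The exponent is twice the minimum of the action (4), and it is the same for all absorbers that satisfy the stated conditions [Eq. (16)]. For a smooth, strong absorber, the rate is a positive quadratic form in the exit flux of a classical diffusion [Eq. (14)]. When the tunneling path is nondegenerate, this gives the complete leading asymptotics [Eq. (20)].

The results are asymptotic in $N$ at fixed $M$. They give no numerical error bound for a few dozen atoms, and they do not address the removal of the mode cutoff. Conditions (A)–(D) concern a finite-dimensional classical problem and have not been checked for the particular six-mode parameters of Ref. [13]. Doing so would allow Eq. (20) to be compared with those simulations without adjustable parameters.
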